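# Gaussian fluctuations for the complex zeros of Riemannian random waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed real-analytic manifold of dimension $m\ge2$, a Gaussian combination of Laplace eigenfunctions with top frequency $\lambda$ extends holomorphically to a Grauert tube. Zelditch (2009) found the limit of its expected current of complex zeros. We determine the fluctuations, both for random spherical harmonics and for sufficiently wide spectral windows on every analytic manifold that has a non-closed geodesic. Smooth linear statistics of the zeros have variance asymptotic to $V\lambda^{1-m}$, and they satisfy a central limit theorem with a polynomial rate in the 1-Wasserstein distance. The constant $V$ is an explicit integral of a polylogarithm along complexified geodesics, and it vanishes only when the statistic is identically zero. The proofs use Wiener chaos expansions, the complexified heat kernel and Gaussian beams.

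## 1 Introduction

On a real-analytic manifold, Laplace eigenfunctions continue to a fixed complex neighbourhood, where their nodal sets become complex hypersurfaces. These hypersurfaces underlie the proof of Yau's upper bound for analytic metrics [DF]. They also allow a rigorous comparison between ergodic eigenfunctions and random waves, since Zelditch showed that the complex zeros of both have the same limit distribution [Z1, Z2].

For the *real* nodal sets of random waves, the first-order law has been followed by a detailed theory of fluctuations (see e.g. [Be, Wi, StT]). For the *complex* zeros, to our knowledge, neither the order of the variance nor a limit law was known, even on the sphere. This paper provides both.

The zeros turn out to be correlated over macroscopic distances along complexified geodesics, and to decorrelate at the scale $\lambda^{-1/2}$ across them. As a result, the limiting variance depends on the geodesic flow and on its Jacobi fields. No single Wiener chaos dominates: infinitely many contribute at leading order.

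### 1.1 Setup

Let $(M,g)$ be a closed connected real-analytic Riemannian manifold of dimension $m\ge2$. Let $\{\varphi_j\}$ be a real orthonormal basis of $L^2(M)$ with $-\Delta\varphi_j=\lambda_j^2\varphi_j$. We consider two kinds of spaces $\mathcal H_\lambda$.

* **(W)** $\mathcal H_\lambda$ is the real span of the $\varphi_j$ with $\lambda-W\le\lambda_j\le\lambda$, where $W\in(0,\infty]$ is fixed. The value $W=\infty$ gives the *cut-off ensemble*.
* **(S)** $M$ is the round sphere $\mathbb S^m$, $\lambda=n+\frac{m-1}2$, and $\mathcal H_\lambda$ consists of the real spherical harmonics of degree $n$.

The *random wave* is $f_\lambda=\sum_{\varphi_j\in\mathcal H_\lambda}a_j\varphi_j$, where the $a_j$ are independent real standard Gaussian variables.

Let $SM$ be the unit tangent bundle, $d\mu=dx\,d\omega$ its (unnormalised) Liouville measure, and $G^t$ the geodesic flow. For small $\tau_0>0$, each geodesic $\gamma_v$ extends holomorphically to the strip $|\mathrm{Im}\,\zeta|<\tau_0$, with values in the complexification of $M$. The images fill the *Grauert tube* $M_{\tau_0}$ [GS, LS], and the map $(v,\tau)\mapsto\gamma_v(i\tau)$ identifies $SM\times(0,\tau_0)$ with $M_{\tau_0}\setminus M$. We write
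$$z=(v,\tau),\qquad \bar z=(-v,\tau),\qquad dz=d\mu(v)\,d\tau .$$
All the $\varphi_j$ extend to the tube, where $|\varphi_j|\le Ce^{C\lambda_j}$ [Bo, GLS]. We shall decrease $\tau_0$ finitely many times, so that all objects are defined on a slightly larger tube.

Fix a smooth real $(m-1,m-1)$-form $\psi$ with compact support in $M_{\tau_0}$. Its support may meet $M$. By the Poincaré–Lelong formula, the associated *linear statistic* of the complex zeros is
$$\mathcal Z_\lambda:=\int_{\{f_\lambda=0\}}\psi=\frac i\pi\int\log|f_\lambda|\;\partial\bar\partial\psi=\int\chi(z)\log|f_\lambda(z)|\,dz. \tag{1}$$
Here $\chi$ is the density of $\frac i\pi\partial\bar\partial\psi$, averaged over the symmetry $v\mapsto-v$ of $|f_\lambda|$. In case (S) we also average over the antipodal symmetry $v\mapsto G^\pi v$. The function $\chi$ is Lipschitz on $SM\times[0,\tau_0]$, and $|\chi|\le C\tau^{m-1}$.

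**Notation.** We write $A\ll B$ if $A\le CB$ for all large $\lambda$, where $C$ may depend on $M,W,\psi$ and on parameters declared fixed. The product $\langle\cdot,\cdot\rangle$ is the Hermitian $L^2$ product, linear in its first argument. We denote by $\Pi$ the projector onto $\mathcal H_\lambda\otimes\mathbb C$, and by $\Pi_k$ the spectral projector of $\sqrt{-\Delta}$ onto $[k,k+1)$. We identify $\mathbb C$ with $\mathbb R^2$.

### 1.2 Previous work

#### 1.2.1 Complex zeros of waves

For the cut-off and fixed-width ensembles, Zelditch [Z2] proved that
$$\lambda^{-1}\,\mathbb E[\mathcal Z_\lambda]\longrightarrow\frac i\pi\int\partial\bar\partial\tau\wedge\psi .$$
His argument uses the covariance kernel on the diagonal, which he studied further in [Z3]. Chang and Zelditch [CZ] obtained equidistribution at logarithmic scales for ergodic eigenfunctions. Scaling asymptotics for smoothed kernels on the boundary of a tube are due to Chang and Rabinowitz [CR] and to Paoletti [Pa].

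As for the variance, (1) immediately gives $\mathrm{Var}(\mathcal Z_\lambda)\ll1$. We are not aware of a better bound in the literature.

#### 1.2.2 Zeros of Gaussian holomorphic sections

Sodin and Tsirelson [ST] proved asymptotic normality for the zeros of the invariant Gaussian analytic functions, by expanding $\log|f|$ in Wiener chaos. Shiffman and Zelditch [SZ] treated the $N$-th power of a positive line bundle, where the variance is of order $N^{-m}$. Guo [Gu] has extended the central limit theorem to common zeros.

These works rely on strictly positive curvature, which makes correlations decay quickly in every direction. In our setting the form $i\partial\bar\partial\tau$ is degenerate at every point of $M_{\tau_0}\setminus M$, and correlations persist along the leaves $\gamma_v$ of its kernel.

### 1.3 Main results

Let $d_{\mathrm W}$ be the 1-Wasserstein distance, and let $\mathcal N$ be a standard Gaussian variable. Set
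$$V_\lambda:=\lambda^{m-1}\mathrm{Var}(\mathcal Z_\lambda),\qquad \widetilde{\mathcal Z}_\lambda:=\frac{\mathcal Z_\lambda-\mathbb E[\mathcal Z_\lambda]}{\sqrt{\mathrm{Var}(\mathcal Z_\lambda)}} .$$
The first theorem needs no assumption on the geodesic flow.

**Theorem 1.** *There are $\tau_0>0$ and $W_0<\infty$, depending only on $(M,g)$, with the following property. In case (S), and in case (W) with $W\ge W_0$, we have $V_\lambda\ll1$. Moreover, whenever $V_\lambda>0$,*
$$d_{\mathrm W}(\widetilde{\mathcal Z}_\lambda,\mathcal N)\ll V_\lambda^{-1}\,\lambda^{-(m-1)/14}.$$

The limit of $V_\lambda$ involves two factors with values in $[0,1]$. The first depends only on the spectral window. Put
$$\Gamma=\mathbb R,\quad \ell(\zeta)=\frac1{2\pi}\int_{-W}^0e^{s\zeta}ds\quad\text{in case (W)};\qquad \Gamma=\mathbb R/2\pi\mathbb Z,\quad \ell\equiv\frac1{2\pi}\quad\text{in case (S)},$$
and define
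$$\kappa=\kappa(t,\tau,\tau'):=\frac{|\ell(\tau+\tau'+it)|^2}{\ell(2\tau)\,\ell(2\tau')},\qquad t\in\Gamma .$$

The second factor is geometric. Let $K(t)$ be the curvature operator on $\dot\gamma_v^\perp$ in a parallel orthonormal frame, continued analytically in $t$. Let $J$ be the matrix solution of
$$J''+KJ=0,\qquad J(i\tau)=0,\qquad J'(i\tau)=I .$$
For real $t$, the matrix $S_{v,\tau}(t):=J'(t)J(t)^{-1}$ is symmetric with positive definite imaginary part (see the Appendix). With $S=S_{v,\tau}(t)$ and $S'=S_{G^tv,\tau'}(0)$, define
$$\alpha=\alpha(v,t,\tau,\tau'):=\frac{(\det\mathrm{Im}\,S\cdot\det\mathrm{Im}\,S')^{1/2}}{\big|\det\frac12(S-\overline{S'})\big|}. \tag{2}$$
Finally, let $\mathrm{Li}_{p}(x)=\sum_{q\ge1}x^q/q^p$.

**Theorem 2.** *In the setting of Theorem 1, assume in case (W) that the closed geodesics have Liouville measure zero. Then $V_\lambda\to V(\psi)$, where*
$$V(\psi)=\frac{(2\pi)^{m-1}}2\int_{SM}\int_\Gamma\int_0^{\tau_0}\!\!\int_0^{\tau_0}\chi(v,\tau)\,\chi(G^tv,\tau')\,\frac{\mathrm{Li}_{m+1}(\kappa\alpha)}{\alpha}\;d\tau\,d\tau'\,dt\,d\mu(v). \tag{3}$$
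*Moreover $V(\psi)>0$ unless $\chi\equiv0$, in which case $\mathcal Z_\lambda\equiv0$.*

For an analytic metric, the assumption on closed geodesics fails only if every geodesic is closed [Z2]. The two theorems and the Cramér–Wold device give the following.

**Corollary 1.** *Under the assumptions of Theorem 2, if $\chi\not\equiv0$ then*
$$d_{\mathrm W}(\widetilde{\mathcal Z}_\lambda,\mathcal N)\ll\lambda^{-(m-1)/14}.$$
*For finitely many test forms, the variables $\lambda^{(m-1)/2}(\mathcal Z_\lambda-\mathbb E[\mathcal Z_\lambda])$ converge jointly in law to a centred Gaussian vector, whose covariance is the polarisation of (3).*

For example, $J(t)=(t-i\tau)I$ on a flat torus and $J(t)=\sin(t-i\tau)I$ on the sphere. In these two cases, respectively,
$$\alpha=\Big(\frac{4\tau\tau'}{t^2+(\tau+\tau')^2}\Big)^{\frac{m-1}2},\qquad \alpha=\Big(\frac{\sinh2\tau\,\sinh2\tau'}{\sin^2t+\sinh^2(\tau+\tau')}\Big)^{\frac{m-1}2}. \tag{4}$$

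We do not claim that the exponent $1/14$ is optimal. In case (W) we do not treat widths $W<W_0$. Replacing $g$ by $L^2g$ divides $W_0$ by $L$, so the width $W=1$ of [Z2] is covered once the metric has been scaled up.

## 2 Outline of the approach

### 2.1 About the proofs

We work with the rescaled field
$$X(z):=\sigma^{(m-1)/2}e^{-\tau\lambda}f_\lambda(z),\qquad \sigma:=\sqrt{\tau/\lambda}.$$
Let $\Sigma_z$ be the covariance matrix of $X(z)\in\mathbb R^2$. When it is invertible, we set
$$\xi_z:=\Sigma_z^{-1/2}X(z)=U_zf_\lambda .$$
Thus $\xi_z$ is a standard Gaussian vector, and $U_z:\mathcal H_\lambda\to\mathbb R^2$ is a linear map with $U_zU_z^*=I$.

#### 2.1.1 On the proof of Theorem 1

A sharp spectral window involves the geodesic flow at arbitrarily long times, so pointwise decay of correlations is hard to obtain. We use an operator bound instead. It is proved in §4.

**Proposition 1.** *In the setting of Theorem 1 there is $\Lambda\ge1$ such that, uniformly for $\Lambda/\lambda\le\tau\le\tau_0$, both eigenvalues of $\Sigma_z$ are $\gg1$ and $\ll1/\tau$, and*
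$$\int_{SM}|U_{(v,\tau)}e|^2\,d\mu(v)\ll\lambda^{1-m}\|e\|^2,\qquad e\in\mathcal H_\lambda. \tag{5}$$

For real nodal sets, the tails of chaotic expansions are bounded by moments of the covariance in [PR]. Here (5) yields a second-moment bound of this kind for all even chaoses at once (Lemma 1). It also bounds the Hessian of a smoothed version of $\mathcal Z_\lambda$, so that a second-order Poincaré inequality applies.

#### 2.1.2 On the proof of Theorem 2

For fixed $\tau_*>0$, put $\chi_*=\chi\mathbf 1_{\{\tau\ge\tau_*\}}$ and $F_*=\int\chi_*(z)\log|\xi_z|\,dz$. Let $F_*[2q]$ be the projection of $F_*$ onto the Wiener chaos of order $2q$. Define
$$I_q(\chi):=\int_{SM}\int_\Gamma\int_0^{\tau_0}\!\!\int_0^{\tau_0}\chi(v,\tau)\chi(G^tv,\tau')\,\kappa^q\alpha^{q-1}\,d\tau\,d\tau'\,dt\,d\mu(v).$$

**Proposition 2.** *Under the assumptions of Theorem 2, there is a positive continuous function $N$ on $SM\times(0,\tau_0]$ such that $\Sigma_z\to\frac12N(z)I$ for almost every $z$. Moreover, for each $q\ge1$,*
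$$\lambda^{m-1}\mathrm{Var}(F_*[2q])\longrightarrow\frac{(2\pi)^{m-1}}{2q^{m+1}}\,I_q(\chi_*).$$

We prove this in §5, by showing that the vector representing evaluation at $z$ is asymptotically a Gaussian beam along $\gamma_v$.

### 2.2 A technical result

Let $p_h$ be the heat kernel, and let $r^2$ be the holomorphic extension of the squared distance near the diagonal. We use a theorem of Golse, Leichtnam and Stenzel [GLS, Theorem 0.1]. It states that, for some $\eta>0$, uniformly in a complex neighbourhood of the diagonal of $M\times M$ and for $0<h<1$,
$$p_h(z,y)=(4\pi h)^{-m/2}e^{-r^2(z,y)/4h}\,\mathfrak a(z,y,h)+O(e^{-\eta/h}). \tag{6}$$
Here $\mathfrak a$ is holomorphic in $(z,y)$, $\mathfrak a=\mathfrak a_0+O(h)$ uniformly, and $\mathfrak a_0(y,y)=1$.

Fix a small radius $r_0$. If $y\in M$ is at distance at least $r_0$ from the base point $x$ of $z$, and $\tau_0$ is small, then
$$|p_h(z,y)|\ll e^{-\eta/h}, \tag{7}$$
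possibly with a smaller $\eta$. The short proof is in the Appendix.

Now define
$$P:=\frac{-\Delta-\lambda^2}{2\lambda},\qquad c_z:=\sigma^{(m-1)/2}e^{-\tau\lambda/2}\,p_{\sigma^2/2}(z,\cdot).$$
Note that $P\le0$ on $\mathcal H_\lambda$. Since $\langle p_h(z,\cdot),\varphi_j\rangle=e^{-h\lambda_j^2}\varphi_j(z)$, we have the exact identity
$$X(z)=\langle c_z,e^{\tau P}f_\lambda\rangle=\langle\Pi e^{\tau P}c_z,f_\lambda\rangle. \tag{8}$$

Let $v\in SM$ have base point $x$ and covector $v^\flat$. A *packet of width $\sigma$ at $v$* is a function supported in $B(x,2r_0)$ that has, in local coordinates, the form
$$\sigma^{-m/2}e^{i\lambda v^\flat\cdot(y-x)}A\big((y-x)/\sigma\big),$$
with $A$ in a fixed bounded subset of Schwartz space. Because $\lambda\sigma^2$ is bounded, this notion does not depend on the chart.

In a common chart, the product of two packets is, up to a phase, the Fourier transform at $\lambda\sigma(v'^\flat-v^\flat)$ of a product of two translated Schwartz functions. Hence packets $u,u'$ at $v,v'$ satisfy, for every fixed $L$,
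$$|\langle u,u'\rangle|\ll\big(1+d(x,x')/\sigma+\lambda\sigma\,d(v,v')\big)^{-L}. \tag{9}$$

**Proposition 3.** *The following hold uniformly for $z=(v,\tau)$ with $1/\lambda\le\tau\le\tau_0$.*

1. *Up to an error $O(\lambda^{-\infty})$, the function $\sigma^{1/2}c_z$ is a packet of width $\sigma$ at $v$.*
2. *$\|\Pi_kc_z\|\ll1$ for all $k\ge0$.*
3. *$\int_{SM}|\langle u,c_{(v,\tau)}\rangle|^2d\mu(v)\ll\lambda^{1-m}\|u\|^2$ for all $u\in L^2(M)$.*

*Proof.* The holomorphic function $r^2(\exp_xY^*,\exp_xY)-(Y^*-Y)\cdot(Y^*-Y)$ vanishes to second order on $\{Y^*=0\}$ and on $\{Y=0\}$. Taking $Y^*=i\tau v$ gives
$$r^2(z,\exp_xY)+\tau^2=-2i\tau\,v\cdot Y+|Y|^2+E(Y),$$
where $|E(Y)|\ll\tau^2|Y|^2$ and $E$ has bounded derivatives. By (6), up to $O(\lambda^{-\infty})$,
$$c_z(\exp_xY)=(2\pi)^{-m/2}\sigma^{-(m+1)/2}\;\mathfrak a\;\exp\Big(i\lambda v\cdot Y-\frac{|Y|^2+E(Y)}{2\sigma^2}\Big). \tag{10}$$
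For small $\tau_0$ we have $|E(Y)|\le|Y|^2/2$. Together with (7), this proves Point 1.

For Point 2 we use the bound $\|\Pi_ku\|_{L^2(B(x,r))}\ll r^{1/2}\|u\|$. For $r\ge1/k$ it is in [So, §4]. For smaller $r$ it follows from Hörmander's estimate $\|\Pi_ku\|_\infty\ll(1+k)^{(m-1)/2}\|u\|$. Splitting $M$ into $B(x,\sigma)$ and dyadic annuli, we get
$$|\langle c_z,\Pi_ku\rangle|\ll\sum_{j\ge0}\sigma^{-1/2}2^{-j}(2^j\sigma)^{1/2}\|u\|\ll\|u\|.$$

For Point 3, (9) gives
$$\int_{SM}|\langle c_{(v,\tau)},c_{(v',\tau)}\rangle|\,d\mu(v')\ll\sigma^{-1}\sigma^m(\lambda\sigma)^{1-m}=\lambda^{1-m}.$$
Schur's test, applied to this Gram kernel, finishes the proof. ∎

## 3 Linear statistics and Wiener chaos

### 3.1 Wiener chaos

We refer to [NP] for the chaotic decomposition $F=\sum_kF[k]$ of a square-integrable Gaussian functional. We need three known facts. In the first two, $\xi$ and $\xi'$ are jointly Gaussian standard vectors of $\mathbb R^2$, with cross-covariance matrix $C$.

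**(a)** If $g,g'$ belong to the $k$-th chaos of $\mathbb R^2$, then $\mathbb E[g(\xi)g'(\xi')]$ is a homogeneous polynomial of degree $k$ in $C$. Its absolute value is at most $\|C\|^k\|g\|_2\|g'\|_2$ [Ar, Lemma 1]. Components of different orders are uncorrelated.

**(b)** The component of $\log|\xi|$ of order $2q\ge2$ is $-L_q(|\xi|^2/2)/(2q)$, where $L_q$ is the Laguerre polynomial, and the odd components vanish (cf. [ST]). Let $\Psi_q(C)$ be the covariance of these components at $\xi$ and $\xi'$. Write $C$ as the real-linear map $\zeta\mapsto R\zeta+R'\bar\zeta$. Then
$$\Psi_q(C)=\frac{|R|^{2q}+|R'|^{2q}}{4q^2}\qquad\text{whenever }RR'=0. \tag{11}$$

**(c)** Let $F$ be a smooth function of a standard Gaussian vector, with variance $s^2>0$. The second-order Poincaré inequality [Ch; NPR, Theorem 1.1] gives
$$d_{\mathrm W}\big((F-\mathbb EF)/s,\ \mathcal N\big)\le2s^{-2}\sup|\nabla F|\cdot\sup\|\nabla^2F\|_{\rm op}. \tag{12}$$

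### 3.2 Reduction of $\mathcal Z_\lambda$

In this subsection we assume Proposition 1. Put $T_z=(2\Sigma_z/\mathrm{tr}\,\Sigma_z)^{1/2}$ and $g_z(\xi)=\log|T_z\xi|$. If $e_z$ is a top unit eigenvector of $T_z$, then
$$|\xi\cdot e_z|\le|T_z\xi|\le\sqrt2\,|\xi|. \tag{13}$$
Thus $\mathrm{Var}(\log|f_\lambda(z)|)\ll1$ wherever $\Sigma_z\ne0$, which is almost everywhere. Since $|\chi|\ll\tau^{m-1}$, the layer $\tau<\Lambda/\lambda$ is negligible in (1):
$$\mathrm{Var}(\mathcal Z_\lambda-F)\ll\lambda^{-2m},\qquad F:=\int_{\tau\ge\Lambda/\lambda}\chi(z)\,g_z(\xi_z)\,dz. \tag{14}$$

The cross-covariance of $\xi_z$ and $\xi_w$ is $C(z,w)=U_zU_w^*$. Applying (5) to the two unit columns of $U_z^*$ gives
$$\int_{SM}\|C(z,(v',\tau'))\|^2\,d\mu(v')\ll\lambda^{1-m},\qquad \tau,\tau'\ge\Lambda/\lambda. \tag{15}$$

**Lemma 1.** *For every measurable family of even functions $h_z$ on $\mathbb R^2$ with bounded Gaussian $L^2$ norms,*
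$$\mathrm{Var}\Big(\int_{\tau\ge\Lambda/\lambda}h_z(\xi_z)\,dz\Big)\ll\lambda^{1-m}\int_{\tau\ge\Lambda/\lambda}\mathrm{Var}(h_z(\xi_z))\,dz .$$

*Proof.* An even function has no component of order one, and $\|C(z,w)\|\le1$. So (a) gives
$$|\mathrm{Cov}(h_z(\xi_z),h_w(\xi_w))|\le\tfrac12\|C(z,w)\|^2\big(\mathrm{Var}\,h_z(\xi_z)+\mathrm{Var}\,h_w(\xi_w)\big).$$
Integrate this inequality and use (15). ∎

## 4 Proof of Theorem 1

*Proof of Proposition 1.* For $\lambda_j\le\lambda$, the eigenvalue of $P$ on $\varphi_j$ lies between $\lambda_j-\lambda$ and $(\lambda_j-\lambda)/2$. By (8) and Point 2 of Proposition 3,
$$\mathrm{tr}\,\Sigma_z=\|\Pi e^{\tau P}c_z\|^2\ll\sum_{k\ge0}e^{-\tau k}\ll1/\tau .$$
Once we know that $\Sigma_z\gg I$, we have $|U_ze|\ll|\langle c_z,e^{\tau P}e\rangle|$, and (5) follows from Point 3. It remains to prove this lower bound.

*Case (S).* Let $d_n=\dim\mathcal H_\lambda/|\mathbb S^m|$, which is of order $\lambda^{m-1}$. On the complexified sphere, $z\cdot z=1$ and $z\cdot\bar z=\cosh2\tau$. The addition theorem and Laplace's integral for Gegenbauer polynomials give $\mathbb E[f_\lambda(z)^2]=d_n$ and
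$$\mathbb E|f_\lambda(z)|^2=c_md_n\int_0^\pi(\cosh2\tau+\sinh2\tau\cos\theta)^n\sin^{m-2}\theta\,d\theta .$$
Restricting the integral to $\theta\le(\lambda\tau)^{-1/2}$ shows that $\mathbb E|X(z)|^2\gg1$. On the other hand, $|\mathbb E[X(z)^2]|\ll(\lambda\tau)^{(m-1)/2}e^{-2\lambda\tau}$. The least eigenvalue of $\Sigma_z$ is half the difference of these two quantities, so it is $\gg1$ if $\Lambda$ is large.

*Case (W).* We test $c_z$ against a quasimode. Until $W_0$ is chosen, all implied constants are independent of $W_0$.

Take normal coordinates $Y=(Y_1,Y')$ at $x$ in which $v$ is the first basis vector. Put
$$\lambda'=\lambda-W_0/2,\qquad \theta=(\lambda\sigma)^{-1}=(\lambda\tau)^{-1/2}\le\Lambda^{-1/2}.$$
Fix a non-zero smooth function $\rho\ge0$ supported in the unit ball of $\mathbb R^{m-1}$, and define
$$u_0(Y)=\sigma^{-(m-1)/2}\int\rho(\Xi)\exp\Big(i\lambda'\big(Y_1\sqrt{1-\theta^2|\Xi|^2}+\theta\,\Xi\cdot Y'\big)\Big)\,d\Xi .$$
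This function solves the Euclidean Helmholtz equation at frequency $\lambda'$. By Plancherel's theorem on the hyperplanes $\{Y_1=\text{const}\}$, the $L^2$ norms of $u_0$ and $\nabla u_0$ on $\{|Y|<r_0\}$ are $\ll1$ and $\ll\lambda$ respectively.

A rotation field $\Omega=Y_j\partial_k-Y_k\partial_j$ can be transferred to $\rho$ by integration by parts, at the cost of a factor $\theta^{-1}$. Hence $\Omega u_0$ and $\Omega\Omega'u_0$ have norm $\ll\theta^{-2}\ll\lambda$ on the same ball.

In polar coordinates the metric is $dr^2+r^2h(r)$, where $h(r)$ differs from the round metric by $O(r^2)$ in $C^\infty$. So $\Delta$ differs from the Euclidean Laplacian by a combination of $\partial_r$, $\Omega$ and $\Omega\Omega'$ with bounded coefficients. Let $u$ be $u_0$ multiplied by a fixed cut-off equal to $1$ near $Y=0$. Then $\|u\|\ll1$ and $\|(\Delta+\lambda'^2)u\|\ll\lambda$, and therefore
$$\sum_k(1+|k-\lambda'|)^2\,\|\Pi_ku\|^2\ll1. \tag{16}$$

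We now substitute $Y=\sigma\widetilde Y$ and use (10). This gives
$$\langle c_z,u\rangle=\int\rho(\Xi)e^{-|\Xi|^2/2}d\Xi+O(\tau_0+\theta)+o(1).$$
In $\langle\overline{c_z},u\rangle$ the integrand oscillates in $\widetilde Y_1$ at frequency about $2/\theta$, so one integration by parts gives $\langle\overline{c_z},u\rangle=O(\theta)$.

For $\phi\in\mathbb R$, put $c^\phi=\mathrm{Re}(e^{i\phi}c_z)$. If $\tau_0$ is small and $\Lambda,\lambda$ are large, then $|\langle c^\phi,u\rangle|\ge c_0>0$ for all $\phi$, with $c_0$ independent of $W_0$.

By (16), Point 2 of Proposition 3 and the Cauchy–Schwarz inequality, the frequencies outside $[\lambda-W_0,\lambda]$ contribute $O(W_0^{-1/2})$ to $\langle c^\phi,u\rangle$. Choose $W_0$ so that this is at most $c_0/2$. The projection of $c^\phi$ onto the frequencies in $[\lambda-W_0,\lambda]$ then has norm $\gg1$. On these frequencies $e^{\tau P}\ge e^{-\tau_0W_0}$. Hence, for $W\ge W_0$,
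$$\mathrm{Var}\big(\mathrm{Re}(e^{i\phi}X(z))\big)=\|\Pi e^{\tau P}c^\phi\|^2\gg1$$
uniformly in $\phi$, as required. ∎

*Proof of Theorem 1.* Put $\varepsilon=\lambda^{1-m}$. The bound $V_\lambda\ll1$ follows from (13), (14) and Lemma 1.

Let $\delta=\varepsilon^{1/7}$, and define $F_\delta$ as in (14), with $g_z$ replaced by
$$g_{z,\delta}(\xi)=\tfrac12\log(\delta^2+|T_z\xi|^2).$$
By (13),
$$\mathbb E\big[(g_{z,\delta}-g_z)^2\big]\le\mathbb E\log^2(1+\delta^2/\mathcal N^2)\ll\delta .$$
Lemma 1 and (14) then give
$$\mathrm{Var}(\mathcal Z_\lambda-F_\delta)\ll\varepsilon\delta. \tag{17}$$

We have $|\nabla g_{z,\delta}|\ll\delta^{-1}$ and $\|\nabla^2g_{z,\delta}\|\ll\delta^{-2}$. Regard $F_\delta$ as a function on $\mathcal H_\lambda$. For a unit vector $e$, (5) gives
$$|\langle\nabla F_\delta,e\rangle|\ll\delta^{-1}\!\int|U_ze|\,dz\ll\delta^{-1}\varepsilon^{1/2},\qquad|\langle\nabla^2F_\delta\,e,e\rangle|\ll\delta^{-2}\!\int|U_ze|^2dz\ll\delta^{-2}\varepsilon .$$

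Since $d_{\mathrm W}(\widetilde{\mathcal Z}_\lambda,\mathcal N)\le2$, we may assume that $V_\lambda$ exceeds a large multiple of $\delta$. By (17), $\mathrm{Var}(F_\delta)$ is then comparable to $\varepsilon V_\lambda$, and the standardisations of $\mathcal Z_\lambda$ and $F_\delta$ differ by $O(\sqrt{\delta/V_\lambda})$ in $L^2$. Now (12) gives
$$d_{\mathrm W}(\widetilde{\mathcal Z}_\lambda,\mathcal N)\ll\sqrt{\delta/V_\lambda}+\varepsilon^{1/2}\delta^{-3}/V_\lambda\ll\varepsilon^{1/14}/V_\lambda .\qquad∎$$

## 5 Proof of Proposition 2

### 5.1 Gaussian beams

Throughout this subsection $z=(v,\tau)$ is fixed. In case (W) we assume that $\gamma=\gamma_v$ is not closed.

In both cases $G^tv\ne-G^sv$ for all $s,t$, since otherwise $\dot\gamma$ would vanish at $(s+t)/2$. It follows that $\gamma$ has no tangential self-intersections on $\Gamma$. In particular it has only finitely many self-intersections on each compact subset of $\Gamma$.

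For a symmetric matrix $S$ with $\mathrm{Im}\,S>0$, let
$$\mathsf g_S(Y)=\big(\pi^{1-m}\det\mathrm{Im}\,S\big)^{1/4}e^{iY\cdot SY/2},\qquad Y\in\mathbb R^{m-1}.$$
This is a unit vector of $L^2(\mathbb R^{m-1})$, and (2) says that $\alpha=|\langle\mathsf g_S,\mathsf g_{S'}\rangle|^2$.

Write $S(t)=S_{v,\tau}(t)$. Let $\Theta(t,Y)$ be the constant multiple of $(\det J(t))^{-1/2}e^{iY\cdot S(t)Y/2}$ for which $\Theta(0,\cdot)=\mathsf g_{S(0)}$. The Riccati equation $\dot S+S^2+K=0$ gives
$$i\partial_t\Theta=\tfrac12\big(-\Delta_Y+Y\cdot K(t)Y\big)\Theta. \tag{18}$$
This evolution is unitary, so $\Theta(t,\cdot)$ is a unimodular multiple of $\mathsf g_{S(t)}$.

Let $\Phi:\Gamma\times\{|y|<r_0\}\to M$ be the Fermi coordinate map along $\gamma$, which is a local diffeomorphism. For $a\in C_c^\infty(\Gamma)$, consider
$$\lambda^{(m-1)/4}\,a(t)\,e^{i\lambda t}\,\Theta(t,\sqrt\lambda\,y).$$
We multiply this function by a fixed cut-off in $y$ and sum over the preimages under $\Phi$. The resulting function on $M$ is denoted by $B[a]$. It is the classical Gaussian beam (see [Ra]).

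In case (S), $B[a]$ is well defined. Indeed, over one period each of $e^{i\lambda t}$ and $(\det J)^{-1/2}=\sin(t-i\tau)^{-(m-1)/2}$ is multiplied by $(-1)^{m-1}$.

The next lemma is proved in the Appendix.

**Lemma 2.** *For $a$ supported in a fixed compact set, $\|B[a]\|\ll\|a\|$ and*
$$\|PB[a]-B[-ia']\|\ll\lambda^{-1/2}\|a\|+\lambda^{-1}(\|a'\|+\|a''\|). \tag{19}$$
*For fixed $a$, we have $\|B[a]\|\to\|a\|$ and $\int_MB[a]^2\to0$.*

*Let $D_\sigma$ be the centred Gaussian density of variance $\sigma^2$, and let $\vartheta$ be a cut-off with small support that equals $1$ near $0$. Then*
$$\|c_z-\beta_zB[\vartheta D_\sigma]\|\to0, \tag{20}$$
*where $\beta_z\neq0$ is independent of $\lambda$ and continuous in $z$.*

For $u_\lambda\in L^2(M)$ and $a\in L^2(\Gamma)$, we write $u_\lambda\approx a$ if
$$\limsup_{\lambda\to\infty}\|u_\lambda-B[\tilde a]\|\le\|a-\tilde a\|\qquad\text{for all }\tilde a\in C_c^\infty(\Gamma).$$
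By Lemma 2, it is enough that the left-hand side tend to $0$ along one sequence $\tilde a\to a$. The relation $\approx$ is linear, and it implies $\|u_\lambda\|\to\|a\|$ and $\int_Mu_\lambda^2\to0$.

**Lemma 3.** *For fixed $p>0$, we have $\Pi e^{pP}c_z\approx\beta_z\,\ell(p+i\,\cdot)$.*

*Proof.* Let $\mathsf D=-i\,d/dt$ on $L^2(\Gamma)$. We first show that
$$u_\lambda\approx a\quad\Longrightarrow\quad b(P)u_\lambda\approx b(\mathsf D)a \tag{21}$$
for the functions $b$ that we need.

For $a\in C_c^\infty$, (19) and Duhamel's formula give $e^{-isP}B[a]=B[a(\cdot-s)]+o(1)$, uniformly for bounded $s$. This proves (21) when $\hat b\in C_c^\infty$. By uniform approximation, (21) holds for all $b\in C_0(\mathbb R)$.

Next, for large $\lambda$ we have $\Pi=\mathbf 1_{\mathcal I_\lambda}(P)$. Here $\mathcal I_\lambda$ is $[-W+W^2/2\lambda,\,0]$ or $(-\infty,0]$ in case (W), and $[-\frac12,\frac12]$ in case (S). Let $b_\lambda(s)=s^je^{ps}\mathbf 1_{\mathcal I_\lambda}(s)$ with $j\in\{0,1\}$, and let $b$ be the corresponding function for the limiting interval.

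We can find $b_1,b_2\in C_0(\mathbb R)$ with $|b-b_1|\le b_2$, and $|b_\lambda-b_1|\le b_2$ for large $\lambda$. We can moreover take $b_2$ uniformly bounded and supported arbitrarily near the endpoints of the interval. Then
$$\limsup\|(b_\lambda-b_1)(P)u_\lambda\|\le\|b_2(\mathsf D)a\|,\qquad\|(b-b_1)(\mathsf D)a\|\le\|b_2(\mathsf D)a\| .$$
The endpoints are not eigenvalues of $\mathsf D$, so $\|b_2(\mathsf D)a\|$ can be made arbitrarily small. Thus $b_\lambda(P)u_\lambda\approx b(\mathsf D)a$.

Now let $H_\sigma$ be the distribution function of $D_\sigma$, and let $H$ be the Heaviside function. Since $\|(\vartheta H_\sigma)''\|\ll\lambda^{3/4}$, (19) and (20) give
$$\beta_z^{-1}c_z=iPB[\vartheta H_\sigma]-B[\vartheta'H_\sigma]+o(1)\qquad\text{in }L^2(M).$$
Here $B[\vartheta H_\sigma]\approx\vartheta H$ and $B[\vartheta'H_\sigma]\approx\vartheta'H$. Apply $\Pi e^{pP}$, using the previous step with $j=1$ and with $j=0$. If $b$ denotes the limit function for $j=0$, we obtain
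$$\beta_z^{-1}\Pi e^{pP}c_z\approx b(\mathsf D)\big((\vartheta H)'-\vartheta'H\big)=b(\mathsf D)\delta_0=\ell(p+i\,\cdot).\qquad∎$$

We next pair a beam with $c_w$. Near a compact arc of the orbit of $v$, we parametrise $v'\in SM$ by $(t,y,\eta)$, where $\Phi(t,y)$ is the base point and $\eta$ is the $y$-component of $v'^\flat$. The $t$-component of $v'^\flat$ is then $1+O(|y|^2+|\eta|^2)$, and
$$d\mu=(1+O(|y|+|\eta|))\,dt\,dy\,d\eta .$$

**Lemma 4.** *Fix $a\in C_c^\infty(\Gamma)$ and $\tau'>0$. Put $w=(v',\tau')$ and $\mathcal O=\{G^tv:t\in\mathrm{supp}\,a\}$. For every fixed $L$,*
$$|\langle B[a],c_w\rangle|\ll\big(1+\sqrt\lambda\,d(v',\mathcal O)\big)^{-L}. \tag{22}$$
*If $v'$ has coordinates $(t,\lambda^{-1/2}Y,\lambda^{-1/2}\Xi)$ with $t,Y,\Xi$ fixed, then*
$$|\langle B[a],c_w\rangle|^2\longrightarrow|\beta_{(G^tv,\tau')}|^2\,|a(t)|^2\,\mathcal A(Y,\Xi), \tag{23}$$
*where $\mathcal A(Y,\Xi)=|\langle\mathsf g_S,\,e^{i\Xi\cdot(\cdot)}\mathsf g_{S'}(\cdot-Y)\rangle|^2$, with $S,S'$ as in (2). Moreover,*
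$$\iint\mathcal A^q\,dY\,d\Xi=(2\pi)^{m-1}q^{1-m}\alpha^{q-1}. \tag{24}$$

*Proof.* Use a smooth partition of unity in $t$ of mesh $\lambda^{-1/2}$. It writes $B[a]$ as $\lambda^{-1/4}$ times a sum of packets, centred at points spaced $\lambda^{-1/2}$ apart along an embedded arc. Also $c_w$ is $O(\lambda^{1/4})$ times a packet, up to a negligible error. Summing (9) gives (22).

For (23), expand the exponent in (6) in the Fermi coordinates $(t_1,y_1)$ of $\gamma$, around the base point of $v'$. Use the variables $\sqrt\lambda(t_1-t)$ and $Y_1=\sqrt\lambda\,y_1$.

The linear part of the exponent is $i\lambda(t_1-t)+i\Xi\cdot(Y_1-Y)+o(1)$, and the cubic remainder is $o(1)$. By continuity in $w$, the quadratic part and the amplitude converge to those of $c_{(G^tv,\tau')}$, which are given by (29) below. So, in these variables, $c_w$ is asymptotic to
$$\beta_{(G^tv,\tau')}\,\lambda^{(m-1)/4}\,D_{\sqrt{\tau'/\lambda}}(t_1-t)\,e^{i\lambda(t_1-t)}\,e^{i\Xi\cdot(Y_1-Y)}\,\mathsf g_{S'}(Y_1-Y),$$
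with a Gaussian majorant. The oscillation in $t_1$ cancels that of $B[a]$. Any other branch of $\gamma$ through $\gamma(t)$ contributes $O(\lambda^{-\infty})$, by (9). Dominated convergence gives (23).

Finally, a Gaussian integration shows that $\mathcal A=\alpha e^{-Q}$ for a quadratic form $Q$ on $\mathbb R^{2m-2}$. Plancherel's theorem gives $\iint\mathcal A=(2\pi)^{m-1}$, and (24) follows by scaling. ∎

### 5.2 The variance of each chaos

*Proof of Proposition 2.* Lemma 3 applies to almost every $z$. Together with (8) and Plancherel's theorem on $\Gamma$, it gives
$$\mathbb E|X(z)|^2=\|\Pi e^{\tau P}c_z\|^2\to|\beta_z|^2\ell(2\tau)=:N(z),\qquad\mathbb E[X(z)^2]=\int_M(\Pi e^{\tau P}c_z)^2\to0 .$$
This is the first assertion. Since $X(\bar z)=\overline{X(z)}$, we also have $N(\bar z)=N(z)$. From now on $\tau,\tau'\ge\tau_*$.

*Step 1: normalisation.* By §3.1,
$$\mathrm{Var}(F_*[2q])=\iint\chi_*(z)\chi_*(w)\,\Psi_q(C(z,w))\,dz\,dw .$$
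The matrices $T_z'=(2\Sigma_z/N(z))^{1/2}$ are bounded, by Proposition 1, and they tend to $I$ almost everywhere. Put $\widetilde C=T'_zCT'_w$. Then
$$|\Psi_q(\widetilde C)-\Psi_q(C)|\ll\|C\|^2\big(\|T_z'-I\|+\|T_w'-I\|\big).$$
By (15) and dominated convergence, replacing $C$ by $\widetilde C$ changes the variance by $o(\lambda^{1-m})$.

The matrix $\widetilde C$ is the map $\zeta\mapsto R(z,w)\zeta+R(z,\bar w)\bar\zeta$, where
$$R(z,w)=\frac{\mathbb E[X(z)\overline{X(w)}]}{\sqrt{N(z)N(w)}}=\frac{\langle\Pi e^{(\tau+\tau')P}c_z,\,c_w\rangle}{\sqrt{N(z)N(w)}} .$$
The function $|R|$ is bounded by a constant $L_0\ge1$, and it satisfies the bound (15). Since $\Psi_q$ is a polynomial, (11) gives
$$\Psi_q(\widetilde C)=\frac{|R(z,w)|^{2q}+|R(z,\bar w)|^{2q}}{4q^2}+O\big(|R(z,w)|\,|R(z,\bar w)|\big). \tag{25}$$

*Step 2: integration over $v'$.* Fix $z$ as in §5.1, fix $\tau'$, and write $w=(v',\tau')$. Let $a(t)=\beta_z\ell(\tau+\tau'+it)$, and let $\omega\in C_c^\infty(\Gamma)$ satisfy $0\le\omega\le1$. Define
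$$R_\omega(v')=\frac{\langle B[\omega a],c_w\rangle}{\sqrt{N(z)N(w)}} .$$
Lemma 3 and Point 3 of Proposition 3 give
$$\limsup\,\lambda^{m-1}\!\int_{SM}|R-R_\omega|^2d\mu(v')\ll\|(1-\omega)a\|^2, \tag{26}$$
with a constant independent of $\omega$.

Let $\Upsilon(\zeta)=\min(|\zeta|,L_0)^{2q}$. Then $\Upsilon(R)=|R|^{2q}$, and
$$|\Upsilon(\zeta)-\Upsilon(\zeta')|\ll(|\zeta|+|\zeta'|)\,|\zeta-\zeta'| .$$
By (23), in the rescaled coordinates $|R_\omega|^2\to\omega^2\kappa\mathcal A\le1$. The rescaling has Jacobian $\lambda^{1-m}$, and (22) provides an integrable majorant. Hence (24) gives
$$\lambda^{m-1}\!\int_{SM}\chi(w)\,\Upsilon(R_\omega)\,d\mu(v')\longrightarrow\frac{(2\pi)^{m-1}}{q^{m-1}}\int_\Gamma\chi(G^tv,\tau')\,\omega^{2q}\kappa^q\alpha^{q-1}dt .$$
Now let $\omega\uparrow1$. By (26) and the Cauchy–Schwarz inequality,
$$\lambda^{m-1}\!\int_{SM}\chi(w)\,|R(z,w)|^{2q}\,d\mu(v')\longrightarrow\frac{(2\pi)^{m-1}}{q^{m-1}}\int_\Gamma\chi(G^tv,\tau')\,\kappa^q\alpha^{q-1}dt. \tag{27}$$

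The compact sets $\mathcal O$ and $-\mathcal O$ are disjoint. So (22) gives $R_\omega(v')R_\omega(-v')=O(\lambda^{-\infty})$, and (26) then yields
$$\lambda^{m-1}\!\int_{SM}|R(z,w)|\,|R(z,\bar w)|\,d\mu(v')\longrightarrow0. \tag{28}$$

*Step 3: conclusion.* By (15), the left-hand sides of (27) and (28) are bounded uniformly in $z$ and $\tau'$. We may therefore integrate these limits over $z$ and $\tau'$. The two main terms in (25) contribute equally, because $\chi(\bar w)=\chi(w)$. This gives the stated limit. ∎

## 6 Proof of Theorem 2

*The limit.* By Plancherel's theorem and the monotonicity of $\ell$,
$$\int_\Gamma\kappa\,dt=\frac{\ell(2\tau+2\tau')}{\ell(2\tau)\ell(2\tau')}\le\frac1{\ell(2\tau_0)} .$$
Since $\kappa^q\alpha^{q-1}\le\kappa$, the integrals $I_q(\chi)$ converge absolutely and are bounded uniformly in $q$. For the same reason, $I_q(\chi_*)\to I_q(\chi)$ as $\tau_*\to0$, uniformly in $q$.

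By Proposition 2, $T_z\to I$ almost everywhere. At such points $g_z-\log|\cdot|\to0$ uniformly. So (13), (14), Lemma 1 and dominated convergence give
$$\limsup\,\lambda^{m-1}\mathrm{Var}(\mathcal Z_\lambda-F_*)\ll\tau_* .$$
Lemma 1 and §3.1(b) also bound the tail of the chaotic expansion:
$$\lambda^{m-1}\sum_{q>Q}\mathrm{Var}(F_*[2q])\ll\sum_{q>Q}q^{-2}\le1/Q .$$
Apply Proposition 2 to the terms with $q\le Q$. Then let $Q\to\infty$, and finally let $\tau_*\to0$. We find
$$V_\lambda\longrightarrow\frac{(2\pi)^{m-1}}2\sum_{q\ge1}\frac{I_q(\chi)}{q^{m+1}}=V(\psi).$$

*Positivity.* Each $I_q(\chi)$ is non-negative, being a limit of rescaled variances. It is therefore enough to show that $I_q(\chi)>0$ for large $q$ when $\chi\not\equiv0$.

Put $\varrho=\kappa\alpha$ and $\mathsf d^2=t^2+(\tau-\tau')^2$. In case (S) the integrand is $\pi$-periodic in $t$, and we reduce $t$ modulo $\pi$ to $[-\pi/2,\pi/2]$. We claim that, for some $c>0$,
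$$\varrho\le1-c\min(1,\mathsf d^2).$$
There are three cases.

* If $W=\infty$, then $1-\kappa=\mathsf d^2/(t^2+(\tau+\tau')^2)$.
* If $W<\infty$, then $\kappa$ is the squared cosine of the angle between $e^{s(\tau+it)}$ and $e^{s\tau'}$ in $L^2([-W,0],ds)$. The map $\zeta\mapsto[e^{s\zeta}]$ is an injective immersion of $\mathbb C$ into the projective space of this Hilbert space. This gives the claim for bounded $t$. As $|t|\to\infty$, $\kappa\to0$ uniformly.
* In case (S), (4) gives
$$1-\alpha^{2/(m-1)}=\frac{\sin^2t+\sinh^2(\tau-\tau')}{\sin^2t+\sinh^2(\tau+\tau')}.$$

Since $\chi$ is Lipschitz, $|\chi(G^tv,\tau')-\chi(v,\tau)|\ll\min(1,\mathsf d)$. The claim and the bound on $\int\kappa\,dt$ now give
$$I_q(\chi)=\int\chi(z)^2\Big(\iint\kappa\,\varrho^{\,q-1}\,dt\,d\tau'\Big)dz+O(q^{-3/2}).$$
For fixed $z$, the function $\varrho$ is smooth in $(t,\tau')$ and attains its maximum $1$ at $(0,\tau)$. So $\varrho\ge1-C_z\mathsf d^2$ near that point, and the inner integral is at least $c_z/q$ for some $c_z>0$. Fatou's lemma yields $\liminf_{q\to\infty}qI_q(\chi)>0$. ∎

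## Appendix

*Proof of (7).* Consider the function $\zeta\mapsto p_h(\gamma_v(\zeta),y)$ on an upper half-disc of fixed radius less than $r_0/2$. The eigenfunction expansion and the bound $|\varphi_j|\le Ce^{C\lambda_j}$ show that it is $O(e^{C'/h})$ there. On the real diameter it is $O(e^{-c/h})$, by the Gaussian upper bound for the heat kernel. Seen from $i\tau$, the circular arc has harmonic measure $O(\tau)$. The two-constants theorem gives (7) for small $\tau_0$. ∎

*Properties of $S_{v,\tau}$.* The Wronskian $J^TJ'-J'^TJ$ is constant and vanishes at $i\tau$. Hence $S$ is symmetric wherever it is defined.

A Taylor expansion gives $S(0)=(i/\tau)I+O(\tau)$, so $\mathrm{Im}\,S(0)>0$ for small $\tau_0$. On the real axis, $(J^*J'-J'^*J)/2i$ is constant, and it equals the positive definite matrix $J(0)^*\,\mathrm{Im}\,S(0)\,J(0)$. Therefore $J(t)$ is invertible and $\mathrm{Im}\,S(t)>0$ for all real $t$. ∎

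*Proof of Lemma 2.* On compact sets the map $\Phi$ has bounded multiplicity, so $\|B[a]\|\ll\|a\|$.

In Fermi coordinates,
$$g^{tt}=1+y\cdot K(t)y+O(|y|^3),\qquad g^{tj}=O(|y|^2),\qquad g^{jk}=\delta^{jk}+O(|y|^2),$$
and the first-order coefficients of $\Delta$ are $O(|y|)$. With $Y=\sqrt\lambda\,y$, it follows that
$$e^{-i\lambda t}P\big(e^{i\lambda t}a\Theta\big)=-i\partial_t(a\Theta)+\tfrac a2\big(-\Delta_Y+Y\cdot KY\big)\Theta+\mathcal R .$$
Here $|\mathcal R|$ is at most $\lambda^{-1/2}|a|+\lambda^{-1}(|a'|+|a''|)$ times a fixed rapidly decreasing function of $Y$. By (18), the main terms add up to $-ia'\Theta$. The cut-off in $y$ contributes an exponentially small error. This proves (19).

Suppose next that $\mathrm{supp}\,a$ avoids the finitely many self-intersection times of $\gamma$ in a compact set containing it. Then $\Phi$ is injective on a thin neighbourhood of $\mathrm{supp}\,a\times\{0\}$. Hence $\|B[a]\|\to\|a\|$, and by the Riemann–Lebesgue lemma
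$$\int_MB[a]^2=\int e^{2i\lambda t}a(t)^2\Big(\int\Theta^2dY\Big)dt+o(1)\longrightarrow0 .$$
The general case follows by density, using the bound $\|B[a]\|\ll\|a\|$.

It remains to prove (20). For small real $s\neq0$, let $J_s$ be the Jacobi matrix vanishing at $s$. The first and second variation formulas give
$$r^2(\gamma(s),\Phi(t,y))=(t-s)^2-s\;y\cdot J_s'(0)J_s(0)^{-1}y+O\big(|y|^2(|t|+|y|)\big).$$
The Taylor coefficients in $(t,y)$ are holomorphic in $s$, so the expansion also holds at $s=i\tau$. Inserting it in (6), we get, up to $O(\lambda^{-\infty})$,
$$c_z(\Phi(t,y))=\frac{\mathfrak a}{(2\pi)^{m/2}\sigma^{(m+1)/2}}\exp\Big(i\lambda t-\frac{t^2}{2\sigma^2}+\frac{i\lambda}2\,y\cdot S(0)y+O\big(\lambda(|t|+|y|)^3\big)\Big). \tag{29}$$
Define
$$\beta_z=\mathfrak a_0(z,x)\,\big((4\pi\tau)^{m-1}\det\mathrm{Im}\,S(0)\big)^{-1/4},$$
which is continuous in $z$, and non-zero for small $\tau_0$.

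Both $c_z$ and $\beta_zB[\vartheta D_\sigma]$ have Gaussian majorants at scale $\lambda^{-1/2}$, of $L^2$ norm $O(\lambda^{1/4})$. By (29), their difference is bounded by such a majorant multiplied by $\lambda^{-1/2}(1+\sqrt\lambda(|t|+|y|))^3$. It therefore has norm $O(\lambda^{-1/4})$, which proves (20). ∎
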